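\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{question}[theorem]{\bf Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}_\infty}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bP}{\boldsymbol{P}}
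\newcommand{\be}{\boldsymbol{\epsilon}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\wt}{\operatorname{wt}}

\title{$\F_p$-linear relations among Thakur's multiple zeta values in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be the ring of functions regular outside a rational point of a smooth projective curve over $\F_q$, and let $K$ be its fraction field. We show that Thakur's multiple zeta values for $A$ are linearly dependent over the prime field $\F_p$ in every weight $w\ge 4q^{2n+1}$, where $n$ is the least degree of a non-constant element of $A$. Thus Thakur's independence conjecture, recently disproved for $\F_q[\theta]$, fails for every such ring. The least weight of a relation cannot be bounded in terms of $q$ alone, and the relations determine $A$.

We also prove that the spans of the weight $w$ values over $\F_p$ and over $\Kb$ have dimensions with the same exponential growth rate, and that this rate is less than $2$.
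\end{abstract}

\section{Introduction}

A \emph{tuple} is a finite, possibly empty, sequence $\fs=(s_1,\ldots,s_k)$ of positive integers. It has \emph{depth} $k$ and \emph{weight} $\wt(\fs)=s_1+\cdots+s_k$. We write $\cI_w$ for the set of tuples of weight $w$, so that $\#\cI_w=2^{w-1}$ for $w\ge1$. The \emph{growth rate} of a sequence of positive numbers $u_w$ is $\gamma(u_w)=\limsup_{w\to\infty}u_w^{1/w}$.

\subsection{Classical multiple zeta values}

The real numbers $\zeta(\fs)=\sum_{n_1>\cdots>n_k>0}n_1^{-s_1}\cdots n_k^{-s_k}$, where $s_1>1$, satisfy many linear relations over the prime field $\mathbb{Q}$. Their number in weight $w$ has growth rate $2$. By Terasoma \cite{Ter} and Deligne--Goncharov \cite{DG}, the dimension of their span has growth rate at most $1.3247\ldots$, the real root of $x^3=x+1$. One expects that algebraic coefficients give no new relations.

\subsection{Thakur's multiple zeta values over global function fields}

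Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over a finite field $\F_q$ of characteristic $p$, and fix a point $\infty\in X(\F_q)$. Let $K$ be the function field of $X$, and $A\subset K$ the ring of functions regular outside $\infty$. Every ring called $A$ in this paper is of this kind. Choose a uniformizer $\varpi\in K$ at $\infty$. The completion is $K_\infty=\F_q(\!(\varpi)\!)$, with valuation $v=-\deg$. Let $\C$ be a completed algebraic closure of $K_\infty$, and $\Kb$ the algebraic closure of $K$ in $\C$. An element is \emph{monic} if its expansion in $\varpi$ has leading coefficient $1$.

Thakur's multiple zeta values (MZVs) \cite{Th04} are the sums
\[
\zeta_A(\fs)=\sum_{\substack{b_1,\ldots,b_k\in A\text{ monic}\\ \deg b_1>\cdots>\deg b_k}}\frac{1}{b_1^{s_1}\cdots b_k^{s_k}}\in K_\infty,
\qquad \zeta_A(\emptyset)=1.
\]
For a field $\F_p\subset L\subset\Kb$, let $D_w(L)$ be the dimension of the $L$-span of the MZVs of weight $w$.

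In genus zero, the dimension over $K$ was predicted by Todd and is now known.

\begin{theorem}[Chang--Chen--Mishiba \cite{CCM}, Im--Kim--Le--Ngo Dac--Pham \cite{IKLNP}]\label{thm_K}
For $A=\F_q[\theta]$,
\[
\sum_{w\ge1}D_w(K)x^w=\frac{x(1-x^{q-1})}{1-2x+x^{q+1}}.
\]
\end{theorem}

For the same ring, Thakur \cite{Th09} conjectured that there is no linear relation with constant coefficients. Im, Kim and Ngo Dac \cite{IKN} refuted this with a relation of weight $2q+1$. All such relations were then determined.

\begin{theorem}[Hu--Huang--Lai--Li \cite{HHLL}]\label{thm_Fq}
For $A=\F_q[\theta]$,
\[
\sum_{w\ge1}D_w(\F_q)x^w=\frac{x(1-x^q)(1-2x+x^q)}{(1-2x+x^{q+1})^2}.
\]
\end{theorem}

Both sequences have growth rate $\lambda_q$, the root of $x^q=x^{q-1}+\cdots+x+1$ in $(1,2)$.

These works rest on an explicit relation in weight $q$ that is special to $\F_q[\theta]$. In positive genus, products of MZVs still expand with coefficients in $\F_p$ \cite{Th10}, and Lara Rodr\'iguez and Thakur \cite{LT} found some $K$-linear relations in class number one. To our knowledge, the extension of Thakur's conjecture has remained open.

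\begin{question}\label{qu}
For which rings $A$ are the MZVs of each weight linearly independent over $\F_q$?
\end{question}

\subsection{Main results}

The answer is that there is no such ring, although independence can persist for arbitrarily long. Let $n$ be the least degree of a non-constant element of $A$. By the Riemann--Roch theorem, $n\le g+1$.

\begin{theorem}\label{thm_dep}
\begin{enumerate}
\item[(1)] In every weight $w\ge4q^{2n+1}$, the MZVs of $A$ satisfy a non-trivial $\F_p$-linear relation whose coefficients depend only on $q$, $n$ and $w$.
\item[(2)] For all $q$ and $W$, there is a ring $A$ over $\F_q$ such that $D_w(\F_q)=2^{w-1}$ for $1\le w\le W$.
\end{enumerate}
\end{theorem}

On an exponential scale, the relations over $\F_p$ lower the dimension as much as all the relations over $\Kb$ do.

\begin{theorem}\label{thm_growth}
The growth rate $\lambda_A=\gamma(D_w(L))$ is the same for all fields $\F_p\subset L\subset\Kb$. There is a constant $\Lambda(q,n)$ such that
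\[
\lambda_q\le\lambda_A\le\Lambda(q,n)<2.
\]
\end{theorem}

\begin{theorem}\label{thm_torelli}
Let $A$ and $A'$ be two rings as above over the same field $\F_q$. If their MZVs satisfy the same $\F_p$-linear relations in every weight, then $A$ and $A'$ are isomorphic rings.
\end{theorem}

\begin{remark}
The relation in Theorem \ref{thm_dep}(1) comes from an explicit determinant. A single relation holds, for instance, for all hyperelliptic curves on which $\infty$ is a Weierstrass point, whatever their genus.
\end{remark}

\begin{remark}
We do not determine the least weight of a relation, or the exact dimensions. For $A=\F_q[\theta]$, Theorems \ref{thm_K} and \ref{thm_Fq} are more precise than our results.
\end{remark}

\subsection{Organization and notation}

Section \ref{sec_nested} replaces MZVs by simpler nested sums. Section \ref{sec_det} constructs the determinant and proves Theorems \ref{thm_dep}(1) and \ref{thm_torelli}. Sections \ref{sec_lower} and \ref{sec_upper} bound the dimension over the constants from below and from above. Section \ref{sec_mahler} bounds the dimension over $\Kb$ from below by Mahler's method, and Section \ref{sec_final} proves Theorem \ref{thm_growth}.

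\medskip
\noindent\textbf{Notation}:
\begin{align*}
m_0<m_1<\cdots&=\text{the degrees of the non-zero elements of $A$, so $m_0=0$, $m_1=n$};\\
a_d&=\text{a fixed monic element of $A$ of degree $m_d$; we put $a=a_1$};\\
V_d&=\text{the $\F_q$-span of $a_0,\ldots,a_{d-1}$};\\
\tau&=\text{the $q$-th power map, so that $\tau c=c^q\tau$};\\
\sS=\textstyle\bigoplus_w\sS_w&=\text{the $\F_p$-space of formal sums of tuples, graded by weight};\\
(\fs,\ft)&=\text{the concatenation of $\fs$ and $\ft$, extended bilinearly};\\
\cL(D)&=\text{the Riemann--Roch space of a divisor $D$}.
\end{align*}
Note that $m_d=d+g$ for $d\ge g$.

\section{Nested sums and the operator $\sfT$}\label{sec_nested}

\subsection{Sums over intervals}

Put
\[
S_d(s)=\sum_{b\in V_d}\frac1{(a_d+b)^s},\qquad x_d=S_d(1),\qquad
e_d(z)=z\prod_{0\ne b\in V_d}\Big(1-\frac zb\Big).
\]
The polynomial $e_d$ is $\F_q$-linear. We view it as a polynomial of degree $d$ in $\tau$ with constant term $1$. Products and inverses of such operators are taken in the ring of twisted power series in $\tau$.

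\begin{lemma}\label{lem_x}
We have $x_d=1/e_d(a_d)$ and $e_{d+1}=(1-x_d^{q-1}\tau)e_d$. Moreover,
\begin{equation}\label{eq_val}
v(x_d)=\sum_{j=1}^dq^j(m_j-m_{j-1}).
\end{equation}
\end{lemma}

\begin{proof}
Logarithmic differentiation gives $1/e_d(z)=\sum_{b\in V_d}1/(z+b)$, and hence the first formula. The two sides of the second formula have degree $d+1$ in $\tau$, have constant term $1$, and vanish on $V_{d+1}$. Finally,
\[
\deg e_d(a_d)=q^dm_d-\sum_{j<d}(q^{j+1}-q^j)m_j,
\]
which rearranges to \eqref{eq_val}.
\end{proof}

\begin{definition}
For $0\le c\le d\le\infty$ with $c$ finite, set
\[
M_\fs(c,d)=\sum_{d>j_1>\cdots>j_k\ge c}x_{j_1}^{s_1}\cdots x_{j_k}^{s_k},\qquad M_\emptyset(c,d)=1,\qquad M_\fs=M_\fs(0,\infty).
\]
We extend this notation linearly to formal sums of tuples.
\end{definition}

These are the monomial quasi-symmetric functions, evaluated at the $x_j$. Identifying $\sS$ with the ring of quasi-symmetric functions over $\F_p$ defines the stuffle product $*$. It makes $\sS$ a graded commutative domain, and each map $\bR\mapsto M_{\bR}(c,d)$ is a ring homomorphism.

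Let $\be_0=\emptyset$, and let $\be_i\in\sS_{q^i-1}$ be $(-1)^i$ times the tuple $(q-1,q^2-q,\ldots,q^i-q^{i-1})$. For finite $d$, Lemma \ref{lem_x} gives
\begin{equation}\label{eq_E}
e_de_c^{-1}=(1-x_{d-1}^{q-1}\tau)\cdots(1-x_c^{q-1}\tau)=\sum_{i\ge0}M_{\be_i}(c,d)\,\tau^i.
\end{equation}

\begin{lemma}\label{lem_indep}
The elements $\be_1,\be_2,\ldots$ of $(\sS,*)$ are algebraically independent over $\F_p$.
\end{lemma}

\begin{proof}
Let $P\in\F_p[X_1,\ldots,X_N]$ be non-zero. Choose $c_1,\ldots,c_N\in\overline{\F}_q$ with $c_NP(c_1,\ldots,c_N)\ne0$. The roots of $z+\sum_ic_iz^{q^i}$ form an $\F_q$-space of dimension $N$. The proof of \eqref{eq_E} uses only the linear independence of the $a_j$, so it applies to a basis of this space. It produces $N$ elements of $\overline{\F}_q$ at which the quasi-symmetric function $\be_i$ takes the value $c_i$ for each $i\le N$. Hence $P(\be_1,\ldots,\be_N)\ne0$.
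\end{proof}

\subsection{Comparison with MZVs}

In genus zero, the $M_\fs$ are values of Carlitz multiple polylogarithms, and the following comparison is due to Im--Kim--Ngo Dac \cite{IKN}; see also \cite{Hu}.

\begin{proposition}\label{prop_T}
There is a weight-preserving linear automorphism $\sfT$ of $\sS$, depending only on $q$, such that $\zeta_A(\fs)=M_{\sfT\fs}$ for all $A$ and $\fs$. In particular, the $M_\fs$ with $\fs\in\cI_w$ span an $L$-space of dimension $D_w(L)$.
\end{proposition}

\begin{proof}
We use the generating function of the Goss polynomials:
\[
\sum_{s\ge1}S_d(s)z^{s-1}=\frac1{e_d(a_d)-e_d(z)}=\sum_{j\ge1}x_d^j\,e_d(z)^{j-1}.
\]
Let $\bP_{s,j}$ be the coefficient of $z^{s-1}$ in $(\sum_i\be_iz^{q^i})^{j-1}$, computed with the product $*$. It has weight $s-j$, it vanishes for $j>s$, and $\bP_{s,s}=\emptyset$. By \eqref{eq_E},
\[
S_d(s)=\sum_{j=1}^sx_d^j\,M_{\bP_{s,j}}(0,d).
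\]
Define $\sfT\emptyset=\emptyset$ and $\sfT(s,\ft)=\sum_{j=1}^s(j,\bP_{s,j}*\sfT\ft)$. Induction on the depth gives
\[
\sum_{d>j_1>\cdots>j_k\ge0}S_{j_1}(s_1)\cdots S_{j_k}(s_k)=M_{\sfT\fs}(0,d),
\]
and we let $d\to\infty$. The same induction shows that $\sfT\fs-\fs$ involves only tuples lexicographically smaller than $\fs$. So $\sfT$ is invertible.
\end{proof}

\section{Determinantal relations}\label{sec_det}

The exponential function of the lattice $A\subset\C$ is
\[
e=\lim_{d\to\infty}e_d=\sum_{i\ge0}\alpha_i\tau^i,\qquad \alpha_i=M_{\be_i}.
\]
We recall two facts from \cite[Chapter 4]{Goss}. For $b\in A$, the operator $\phi_b=e\,b\,e^{-1}$ is a polynomial in $\tau$ of degree $\deg b$. The rank one Drinfeld module $\phi$ so defined has endomorphism ring $A$ over every extension field. We write
\begin{equation}\label{eq_phi}
\phi_a=a+g_1\tau+\cdots+g_n\tau^n,\qquad g_n\ne0.
\end{equation}

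\subsection{The determinant $\Delta_n$}

In genus zero, Hu--Huang--Lai--Li \cite{HHLL} remove the parameter $\theta^q-\theta$ from their relations by evaluating one expression in two ways. Below, such a double count is applied to $\alpha_i\alpha_{i-1}^qa^{q^i}$.

\begin{definition}
Put $X_0=1$, and $X_i=0$ for $i<0$. Let $\Delta_n\in\F_p[X_1,\ldots,X_{2n+1}]$ be the determinant of the square matrix whose $i$-th row, for $1\le i\le2n+1$, is
\[
\Big(\big(X_iX_{i-j}^{q^j}\big)_{1\le j\le n+1},\ \big(X_{i-1}^qX_{i-j}^{q^j}\big)_{1\le j\le n}\Big).
\]
\end{definition}

\begin{lemma}\label{lem_vanish}
We have $\Delta_n(\alpha_1,\ldots,\alpha_{2n+1})=0$.
\end{lemma}

\begin{proof}
Put $\alpha_i=0$ for $i<0$. For $i\ge1$, take the coefficient of $\tau^i$ in $ea=\phi_ae$, and also the $q$-th power of the coefficient of $\tau^{i-1}$:
\[
\alpha_ia^{q^i}=a\alpha_i+\sum_{j=1}^ng_j\alpha_{i-j}^{q^j},\qquad
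\alpha_{i-1}^qa^{q^i}=a^q\alpha_{i-1}^q+\sum_{j=2}^{n+1}g_{j-1}^q\alpha_{i-j}^{q^j}.
\]
Multiply the first identity by $\alpha_{i-1}^q$ and the second by $\alpha_i$. The left sides agree, so
\[
(a^q-a)\,\alpha_i\alpha_{i-1}^q+\sum_{j=2}^{n+1}g_{j-1}^q\,\alpha_i\alpha_{i-j}^{q^j}-\sum_{j=1}^ng_j\,\alpha_{i-1}^q\alpha_{i-j}^{q^j}=0.
\]
This is a linear dependence among the columns of the matrix. It is non-trivial because $a^q\ne a$.
\end{proof}

\begin{lemma}\label{lem_nonzero}
The polynomial $\Delta_n$ is non-zero. If $X_i$ has weight $q^i-1$, then $\Delta_n$ is homogeneous of weight less than $4q^{2n+1}$.
\end{lemma}

\begin{proof}
The entries of row $i$ have weights $2q^i-1-q^j$ and $2q^i-q-q^j$. So $\Delta_n$ is homogeneous of weight less than $2\sum_{i=1}^{2n+1}q^i<4q^{2n+1}$.

The elements $u_i=X_{i-1}^q/X_i$, for $1\le i\le2n+1$, are algebraically independent. Put $u_i=0$ for $i\le0$, and $c_{i,j}=\prod_{l=1}^{j-1}u_{i-l}^{q^l}$. After division by $X_iX_{i-1}^q$, row $i$ becomes
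\[
\big((c_{i,j})_{1\le j\le n+1},\ (u_ic_{i,j})_{1\le j\le n}\big).
\]
Specialize $u_{n+1}$ to $0$. For $1\le i\le n$ and $i'=n+1+i$, both $c_{i,j}$ and $c_{i',j}$ then vanish for $j>i$. After reordering rows and columns, the matrix is therefore block triangular, with diagonal blocks
\[
\begin{pmatrix}c_{i,i}&u_ic_{i,i}\\ c_{i',i}&u_{i'}c_{i',i}\end{pmatrix}\quad(1\le i\le n)
\qquad\text{and}\qquad(c_{n+1,n+1}).
\]
None of these entries involves $u_{n+1}$, and every block has non-zero determinant.
\end{proof}

\begin{example}
For $n=1$,
\[
\Delta_1=X_1X_2^{2q+1}-X_3\big(X_1^{(q+1)^2}-X_1^{q^2+q}X_2+X_2^{q+1}\big).
\]
Here the normalized rows are $(1,u_{i-1}^q,u_i)$. For the Carlitz exponential one has $u_i=\theta^{q^i}-\theta$, and the dependence among the columns reads $u_i=u_{i-1}^q+u_1$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm_dep}(1)]
By Lemmas \ref{lem_indep} and \ref{lem_nonzero}, $\Delta_n(\be_1,\ldots,\be_{2n+1})$ is a non-zero homogeneous element of the domain $(\sS,*)$, of weight less than $w$. Multiply it by a power of the tuple $(1)$ to obtain $0\ne\bR\in\sS_w$. Lemma \ref{lem_vanish} gives $M_{\bR}=0$. By Proposition \ref{prop_T}, $\sfT^{-1}\bR$ is the required relation.
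\end{proof}

\subsection{Recovering the ring}

\begin{proof}[Proof of Theorem \ref{thm_torelli}]
Identify both completions with $\F_q(\!(\varpi)\!)$. Let $U$ be an algebraic closure of $K_\infty(t)$, where $t$ is an indeterminate. Put
\[
\tilde e=t^{-1}et=\sum_i\alpha_it^{q^i-1}\tau^i,
\]
and define $\tilde e'$ in the same way from $A'$.

A polynomial $P$ over $\F_p$ vanishes at the coefficients of $\tilde e$ exactly when every weighted homogeneous part of $P$ vanishes at the $\alpha_i$. By Proposition \ref{prop_T}, this condition is determined by the $\F_p$-linear relations among MZVs. So the fields generated by the coefficients of $\tilde e$ and of $\tilde e'$ are isomorphic, by a map taking $\tilde e$ to $\tilde e'$. These fields are countable, while $U$ is algebraically closed and uncountable. Hence the map extends to an automorphism of $U$.

It now suffices to check that
\[
A=\{c\in U\mid \tilde e\,c\,\tilde e^{-1}\text{ is a polynomial in }\tau\},
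\]
and likewise for $A'$. We have $\tilde ec\tilde e^{-1}=t^{-1}(ece^{-1})t$, which is a polynomial for $c\in A$. Conversely, if $ece^{-1}$ is a polynomial, then it is an endomorphism of $\phi$, because it commutes with every $\phi_b$. So it equals some $\phi_b$, and $c=b$.
\end{proof}

\section{A lower bound for $D_w(\F_q)$}\label{sec_lower}

By \eqref{eq_val}, the sequence $v(x_d)$ is strictly increasing. So the sum $M_\fs$ has a unique term of least valuation, and
\begin{equation}\label{eq_vM}
v(M_\fs)=\sum_{i=1}^ks_i\,v(x_{k-i})=\sum_{j\ge1}q^j(m_j-m_{j-1})\,w_j(\fs),
\end{equation}
where $w_j(\fs)=s_1+\cdots+s_{k-j}$, with $w_j(\fs)=0$ for $j\ge k$. Elements with distinct valuations are linearly independent over $\F_q$.

\begin{proposition}\label{prop_lower}
We have $\gamma(D_w(\F_q))\ge\lambda_q$.
\end{proposition}

\begin{proof}
For $d\ge g$, the number $v(x_d)-q^{d+1}/(q-1)$ does not depend on $d$. Consider the tuples $\fs=(h_1,\ldots,h_l,1,\ldots,1)\in\cI_w$ in which $1\le h_i\le q$ and the last block consists of $g$ ones. By \eqref{eq_vM},
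\[
v(M_\fs)=\frac{q^{g+1}}{q-1}\sum_{i=1}^lh_iq^{l-i}+C,
\]
where $C$ depends only on $A$ and $w$. An integer has at most one expansion in base $q$ with digits $1,\ldots,q$, so these valuations are distinct. The number of such tuples is the coefficient of $x^{w-g}$ in $1/(1-x-\cdots-x^q)$, which has growth rate $\lambda_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dep}(2)]
Choose distinct monic irreducible polynomials $f_1,\ldots,f_W\in\F_q[\theta]$ of a common degree $\delta$. Choose primes $\ell_1>\cdots>\ell_W$ with
\[
\ell_1<2\ell_W,\qquad \ell_W>\max(\delta,2Wq^W),
\]
and put $N=\ell_1\cdots\ell_W$. Let $K=\F_q(\theta,y_1,\ldots,y_W)$, where $y_j^{\ell_j}=f_j$. This extension of $\F_q(\theta)$ has degree $N$ and is totally ramified at infinity. So it has a unique place $\infty$ there, and this place is rational.

Each ring $\F_q[\theta,y_j]$ is integrally closed and ramified only above $f_j$. Hence $A=\F_q[\theta,y_1,\ldots,y_W]$. We have $\deg\theta=N$ and $\deg y_j=\delta N/\ell_j$. The monomials $\theta^i\prod_jy_j^{i_j}$ with $0\le i_j<\ell_j$ form a basis of $A$ and have distinct degrees. Since $\deg y_W<\min(2\deg y_1,\deg\theta)$, we get $m_j=\delta N/\ell_j$ for $1\le j\le W$.

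Suppose that two distinct tuples $\fs,\ft$ of the same weight $w\le W$ satisfy $v(M_\fs)=v(M_\ft)$. The numbers $\eta_j=w_j(\fs)-w_j(\ft)$, for $j\ge1$, are not all zero, and they vanish for $j\ge W$. By \eqref{eq_vM},
\[
\sum_{j=1}^{W-1}\frac{c_j}{\ell_j}=0,\qquad c_j=q^j\eta_j-q^{j+1}\eta_{j+1}.
\]
This forces $\ell_j\mid c_j$ for each $j$. But $|c_j|\le2Wq^W<\ell_j$, and the $c_j$ are not all zero. This contradiction shows that the $2^{w-1}$ valuations are distinct.
\end{proof}

\section{An upper bound for $D_w(\F_p)$}\label{sec_upper}

\subsection{The ideal of interval relations}

\begin{definition}
Let $\sJ\subset K\otimes\sS$ be spanned by the homogeneous elements $\bR$ such that $M_{\bR}(c,d)=0$ for all finite $c\le d$. Let $I_w$ be the $K$-dimension of the weight $w$ part of $(K\otimes\sS)/\sJ$. Let $I'_w$ be the $\F_p$-dimension of the image of $\sS_w$ in this quotient.
\end{definition}

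Taking $c=0$ and $d\to\infty$ shows that
\begin{equation}\label{eq_DI}
D_w(\F_p)\le I'_w.
\end{equation}
The space $\sJ$ is a two-sided ideal for concatenation, because
\[
M_{(s,\fs)}(c,d)=\sum_{c\le j<d}x_j^s\,M_\fs(c,j),\qquad
M_{(\fs,s)}(c,d)=\sum_{c\le j<d}M_\fs(j+1,d)\,x_j^s.
\]

We have $aV_d\subset V_{d+n}$, so $e_{d+n}a$ vanishes on $V_d$ and is right divisible by $e_d$. Therefore
\begin{equation}\label{eq_U}
U_d=e_{d+n}e_d^{-1}\qquad\text{and}\qquad\varphi_d=e_{d+n}\,a\,e_d^{-1}
\end{equation}
are polynomials of degree $n$ in $\tau$, with constant terms $1$ and $a$.

\begin{proposition}\label{prop_upper}
There is a constant $\Lambda(q,n)<2$ such that $\gamma(I'_w)\le\Lambda(q,n)$.
\end{proposition}

\begin{proof}
Put $E=e_de_c^{-1}=\sum_iE_i\tau^i$. Then
\[
E\,U_c^{-1}\varphi_c=e_d\,a\,e_c^{-1}=U_d^{-1}\varphi_d\,E.
\]
The coefficient of $\tau^i$ expresses $(a^{q^i}-a)E_i$ as a polynomial over $\F_p$ in $E_1,\ldots,E_{i-1}$, in $a$, and in the $4n$ non-constant coefficients of $U_c,\varphi_c,U_d,\varphi_d$. So $E_i$ is given by a rational function of $4n+1$ variables that depends only on $q$, $n$ and $i$. Its denominator is a product of factors $a^{q^j}-a$. It is homogeneous of weight $q^i-1$ if coefficients of $\tau^j$ are given weight $q^j-1$.

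The first $4n+2$ of these rational functions are algebraically dependent. Hence they satisfy a non-zero weighted homogeneous polynomial $P$ over $\F_p$. By \eqref{eq_E} and Lemma \ref{lem_indep}, $P(\be_1,\ldots,\be_{4n+2})$ is a non-zero element of $\sS\cap\sJ$ that depends only on $q$ and $n$.

Let $\fu$ be the lexicographically largest tuple occurring in this element. As $\sJ$ is a two-sided ideal, the image of $\sS_w$ is spanned over $\F_p$ by the tuples that do not contain $\fu$ as a consecutive block. Encode $(s_1,\ldots,s_k)$ as the binary word $0^{s_1-1}1\cdots0^{s_k-1}1$. The words that remain avoid a fixed word of length $l=\wt(\fu)+1$, namely $1$ followed by the code of $\fu$. There are at most $2^l(2^l-1)^{w/l}$ of them. We take $\Lambda(q,n)=(2^l-1)^{1/l}$.
\end{proof}

\subsection{Changing the coefficient field}

\begin{proposition}\label{prop_field}
We have $\gamma(I'_w)\le\gamma(I_w)$.
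\end{proposition}

\begin{proof}
Fix $\mu>\gamma(I_w)\ge1$, and choose $m\ge1$ with $\sum_{j\ge m}I_j\mu^{-j}<1/2$. Call a tuple a \emph{block} if it has weight at least $m$ and all its proper prefixes have weight less than $m$. There are at most $2^m$ blocks of each weight. Choose $m'$ with $2^m\sum_{j\ge m'}\mu^{-j}<1/2$.

In each weight $j<m'$, select blocks that form a $K$-basis of the span of all blocks of weight $j$ modulo $\sJ$. In each weight $j\ge m'$, select every block. The sum of $\mu^{-\wt}$ over the selected blocks is less than $1$. Call a tuple \emph{reduced} if it is a concatenation of selected blocks followed by a tuple of weight less than $m$. The generating series of the reduced tuples converges at $1/\mu$, so there are $O(\mu^w)$ of them in weight $w$.

Only finitely many blocks are not selected. Modulo $\sJ$, they are linear combinations of selected blocks with coefficients in $\cL(D)\subset K$, for a single effective divisor $D$ on $X$. Every tuple of weight $w$ is a concatenation of at most $w$ blocks followed by a tuple of weight less than $m$. Modulo $\sJ$, it is therefore a combination of reduced tuples with coefficients in $\cL(wD)$. Since $\dim_{\F_p}\cL(wD)=O(w)$, we obtain $I'_w=O(w\mu^w)$.
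\end{proof}

\section{A lower bound for $D_w(\Kb)$}\label{sec_mahler}

Let $z$ be a new variable, and let $\sigma$ be the $\Kb$-linear substitution $z\mapsto z^q$ on $\Kb(\!(z)\!)$. Let $\iota\colon K_\infty\to\F_q(\!(z)\!)$ replace $\varpi$ by $z$, and put $z_d=\varpi^{q^d}$. Then $\iota(h)(z_d)=h^{q^d}$ for $h\in K_\infty$. A non-zero Laurent series that converges near $0$ has a finite non-zero value at $z_d$ for all large $d$.

\subsection{The ratio $x_{d+1}/x_d$}

The next proof uses the shtuka function of Drinfeld and Thakur \cite{Th93}. For explicit formulas of this type in genus one, see \cite{GP}.

\begin{proposition}\label{prop_F}
There are a finite extension $H$ of $K$ inside $K_\infty$ and an element $F$ of the compositum $H\cdot\iota(H)\subset H(\!(z)\!)$ such that $x_{d+1}/x_d=F(z_d)$ for all large $d$.
\end{proposition}

\begin{proof}
Write $\underline b$ for $b\in A$ regarded as a function on a base change of $X$. A superscript $(j)$ means that coefficients or coordinates are raised to the power $q^j$. Let $\xi\in X(K)$ be the generic point, so that $\underline b(\xi^{(j)})=b^{q^j}$.

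The Moore determinant $\det(a_i^{q^j})_{0\le i<d,\,1\le j\le d}$ is non-zero. Hence $\cL(m_d\infty-\xi^{(1)}-\cdots-\xi^{(d)})$ is a line, spanned by a function $\psi_d=\underline a_d+\sum_{i<d}c_i\underline a_i$. Writing $e_d=\sum_j\kappa_j\tau^j$ with $\kappa_0=1$, we find
\[
\psi_d(\xi)=\sum_{j=0}^d\kappa_j\psi_d(\xi^{(j)})=e_d(a_d)+\sum_{i<d}c_ie_d(a_i)=\frac1{x_d}.
\]

In the Jacobian of $X$, the $K_\infty$-point $Q=[\xi-\infty]$ reduces to $0$ modulo $\varpi$. So $\sum_{j\ge0}Q^{(j)}$ converges to a $K_\infty$-point $Q'$ with $Q'-Q'^{(1)}=Q$. Since the Lang map is an isogeny, $Q'$ is defined over a finite extension $H\subset K_\infty$ of $K$. As $X$ has a rational point, $Q'$ is the class of a divisor $V$ over $H$. Let $f$ be the function over $H$ with divisor $V^{(1)}-V+\xi-\infty$ and leading coefficient $1$ at $\infty$. For $d\ge g$, the function
\[
h_d=\frac{\psi_d}{f^{(1)}\cdots f^{(d)}}
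\]
spans $\cL(V^{(d+1)}-V^{(1)}+g\infty)$ and has leading coefficient $1$. Moreover, $x_d/x_{d+1}$ is the value of $f^{(d+1)}h_{d+1}/h_d$ at $\xi$.

Now consider $\cL(\iota(V^{(1)})-V^{(1)}+g\infty)$ over the field $H\cdot\iota(H)$, whose elements converge near $0$. The formation of this space, and of orders and leading coefficients at $\infty$ and $\xi$, commutes with every specialization at which finitely many given non-zero elements stay finite and non-zero. It therefore commutes with evaluation at $z_d$ for large $d$. So the space is a line, and its generator $h$ with leading coefficient $1$ specializes to $h_d$. Then $\sigma h$ specializes to $h_{d+1}$. We let $1/F$ be the value of $\iota(f^{(1)})\,\sigma h/h$ at $\xi$.
\end{proof}

Put $\cF=\Kb\cdot\iota(H)\subset\Kb(\!(z)\!)$. This is a finite extension of $\Kb(z)$. It is stable under $\sigma$, and $[\cF:\sigma\cF]=q$.

\begin{lemma}\label{lem_cob}
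If $N\ge1$, then no $0\ne\Theta\in\cF$ satisfies $\sigma\Theta=F^{-N}\Theta$.
\end{lemma}

\begin{proof}
Every rank one Drinfeld module over $\C$ is isomorphic to one over $\Kb$ \cite[Chapter 7]{Goss}. So for some $\pi\in\C^\times$ the module $\pi\phi\pi^{-1}$, whose period lattice is $\pi A$, is defined over $\Kb$. By Yu's theorem \cite{Yu}, non-zero periods of Drinfeld modules over $\Kb$ are transcendental over $K$. Hence $g_n\in\pi^{q^n-1}\Kb^\times$ is transcendental.

Let $g_n(d)$ be the leading coefficient of $\varphi_d$. By \eqref{eq_phi} and \eqref{eq_U}, $g_n(d)\to g_n$. Comparing leading coefficients in $U_de_da=\varphi_de_d$ gives
\[
g_n(d)=(-1)^na^{q^{d+n}}\prod_{j=0}^{n-1}x_{d+n-1-j}^{(q-1)q^j}=x_d^{q^n-1}\,\Gamma(z_d)
\]
for some $\Gamma\in\cF$ and all large $d$, by Proposition \ref{prop_F}.

If $\Theta$ existed, then $x_d^N\Theta(z_d)$ would be a constant in $\Kb^\times$ for large $d$. So $g_n(d)^N$ would be the value at $z_d$ of a fixed series in $\cF$. The limit $g_n^N$ would be the constant term of this series, and thus algebraic. This is a contradiction.
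\end{proof}

\subsection{The Mahler system}

By \eqref{eq_val}, $v(F(z_d))=q^{d+1}$ for large $d$, so $F$ vanishes to order $q$ at $0$. Fix $d_0$ such that Proposition \ref{prop_F} holds for $d\ge d_0$, and such that $F$ converges with $|F(z)|\le|z|$ on the disc $|z|\le|z_{d_0}|$. Define
\[
P_j=\prod_{i=0}^{j-1}\sigma^iF,\qquad
G_\fs=\sum_{j_1>\cdots>j_k\ge0}P_{j_1}^{s_1}\cdots P_{j_k}^{s_k}\in H[\![z]\!],\qquad G_\emptyset=1.
\]
These series converge on that disc, and
\begin{equation}\label{eq_tail}
M_\fs(d,\infty)=x_d^{\wt(\fs)}\,G_\fs(z_d)\qquad(d\ge d_0).
\end{equation}
Let $\fs^-$ be $\fs$ with its last entry removed. Separating the terms with $j_k=0$ gives
\[
G_\fs=F^{\wt(\fs)}\sigma G_\fs+F^{\wt(\fs^-)}\sigma G_{\fs^-}\qquad(\fs\ne\emptyset).
\]
Fix $w$, and let $G$ be the column vector $(G_\fs)_{\wt(\fs)\le w}$, of length $m=2^w$. Then
\begin{equation}\label{eq_system}
\sigma G=BG,\qquad B=\operatorname{diag}\big(F^{-\wt(\fs)}\big)\,B_0.
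\end{equation}
Here $B_0$ is a constant matrix with diagonal entries $1$, whose $(\fs,\ft)$ entry vanishes unless $\ft$ is a prefix of $\fs$.

\begin{definition}
Let $r_w$ be the dimension of the $\cF$-span of the coordinates of $G$.
\end{definition}

Let $\cF'$ be the algebraic closure of $\cF$ in $\Kb(\!(z)\!)$. It is stable under $\sigma$. Since $z$ is not a $p$-th power in $\Kb(\!(z)\!)$, the extension $\cF'/\cF$ is separable and the extension $\Kb(\!(z)\!)/\cF'$ is regular. The elements of $\cF'$ converge near $0$, because the ring of convergent power series is henselian.

The next lemma is a descent by weights, in the manner of Chang \cite{Chang}.

\begin{lemma}\label{lem_descent}
The $\cF'$-span of the coordinates of $G$ also has dimension $r_w$.
\end{lemma}

\begin{proof}
Consider the space of row vectors $\rho$ over $\cF'$ with $\rho G=0$. It is stable under $\rho\mapsto\sigma(\rho)B$. Order the tuples by weight, breaking ties arbitrarily, and take the reduced echelon basis
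\[
\rho_\fs=\fs+\sum_\ft c_{\fs,\ft}\,\ft.
\]
Here $\fs$ runs over the pivots, and $\ft$ over the non-pivots smaller than $\fs$. It suffices to prove that $c_{\fs,\ft}\in\cF$. We use induction on the gap $\kappa=\wt(\fs)-\wt(\ft)$.

By the shape of $B$,
\[
\sigma(\rho_\fs)B=F^{-\wt(\fs)}\rho_\fs+\sum_\fu b_\fu\,\rho_\fu,
\]
where $\fu$ runs over the pivots of weight less than $\wt(\fs)$, and $b_\fu$ is the $\fu$-coordinate of the left side. Thus $b_\fu$ is an $\cF$-linear combination of $1$ and of the $\sigma c_{\fs,\ft'}$ with $\wt(\ft')>\wt(\fu)$. Compare $\ft$-coordinates, and write $c=c_{\fs,\ft}$. If $\kappa=0$, we get $\sigma c=c$, so $c\in\Kb$. If $\kappa>0$, all other coefficients that occur have gap less than $\kappa$, and so
\[
\sigma c=F^{-\kappa}c+b\qquad\text{for some }b\in\cF.
\]
Let $P$ be the minimal polynomial of $c$ over $\cF$, of degree $l$. By the last equation $\sigma c$ also has degree $l$, so its minimal polynomial is $\sigma P$. The roots of $\sigma P$ are therefore the images of the roots of $P$ under $y\mapsto F^{-\kappa}y+b$. Hence the discriminant $\Theta\ne0$ of $P$ satisfies $\sigma\Theta=F^{-\kappa l(l-1)}\Theta$. Lemma \ref{lem_cob} forces $l=1$.
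\end{proof}

\subsection{From functions to values}

We need the analogue of Nishioka's theorem in characteristic $p$.

\begin{theorem}[Fernandes \cite{Fer}]\label{thm_fer}
Let $H\subset\C$ be a finite extension of $\F_q(\varpi)$. Suppose that a column vector $f=(f_1,\ldots,f_N)$ of series in $H[\![z]\!]$, convergent near $0$, satisfies $f(z^q)=C(z)f(z)$ with $C\in\mathrm{GL}_N(H(z))$. Let $\alpha\in\Kb$ be a point of the disc of convergence with $0<|\alpha|<1$, such that no $\alpha^{q^j}$, $j\ge0$, is a pole of $C$ or $C^{-1}$. Then
\[
\operatorname{trdeg}_{\Kb}\Kb\big(f(\alpha)\big)=\operatorname{trdeg}_{\Kb(z)}\Kb\big(z,f(z)\big).
\]
\end{theorem}

We pass from transcendence degrees to linear ranks by specialization, as Nesterenko and Shidlovskii \cite{NS} did for $E$-functions.

\begin{proposition}\label{prop_values}
We have $r_w\le\sum_{i=0}^wD_i(\Kb)$.
\end{proposition}

\begin{proof}
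Choose a basis $\beta_1=1,\beta_2,\ldots,\beta_l\in\F_q[\![z]\!]$ of the separable extension $\iota(H)/\F_q(z)$. Both the $\beta_i$ and the $\sigma\beta_i=\beta_i^q$ are bases of $H\cdot\iota(H)$ over $H(z)$. By \eqref{eq_system}, the series $\beta_iG_\fs$ therefore satisfy a system as in Theorem \ref{thm_fer}. The theorem applies at $z_d$ for all large $d$. Since the $\beta_i$ are algebraic, the point $G(z_d)$ has transcendence degree $t=\operatorname{trdeg}_{\cF'}\cF'(G)$ over $\Kb$.

Let $Y\subset\mathbb{A}^m$ be the variety over $\cF'$ with generic point $G$. It has dimension $t$, and it is geometrically integral because $\Kb(\!(z)\!)/\cF'$ is regular. By Lemma \ref{lem_descent}, the coordinate functions on $Y$ span a space of dimension $r_w$. Spread $Y$ out over a finitely generated $\Kb$-subalgebra $R$ of $\cF'$. After inverting a non-zero element of $R$, we may assume that these three properties hold in every fibre.

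For large $d$, evaluation at $z_d$ is a homomorphism $R\to\Kb$, and $G(z_d)$ lies on the corresponding fibre. Having transcendence degree $t$, it is a generic point of that fibre. So its coordinates span a $\Kb$-space of dimension $r_w$.

By \eqref{eq_tail}, this is the span of the $M_\fs(d,\infty)$ with $\wt(\fs)\le w$. The identities
\[
M_\fs=\sum_{\fs=(\ft,\fu)}M_\ft(d,\infty)\,M_\fu(0,d)
\]
form a unitriangular system with coefficients in $K$. So the space is also spanned by the $M_\fs$ with $\wt(\fs)\le w$, and Proposition \ref{prop_T} concludes the proof.
\end{proof}

\subsection{A height estimate}

Let $\mathcal{C}$ be the smooth projective curve over $\Kb$ with function field $\cF$, and let $\delta_F$ be the degree of $F$ as a function on $\mathcal{C}$.

\begin{proposition}\label{prop_height}
The $\Kb$-span of the coordinates of $G$ has dimension at most $(1+w\delta_F)\,r_w$.
\end{proposition}

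\begin{proof}
Let $\cE\subset\cF^m$ be the smallest $\cF$-subspace whose $\Kb(\!(z)\!)$-span contains $G$. It has dimension $r_w$. Write $\sigma\cE$ for the $\cF$-span of its image under $\sigma$, which has the same dimension. By \eqref{eq_system} and minimality, $\cE\subset B^{-1}\sigma\cE$. Hence $\sigma\cE=B\cE$.

For a subspace with Pl\"ucker coordinates $p_J$, put $\operatorname{ht}=-\sum_{P\in\mathcal{C}}\min_J\operatorname{ord}_P(p_J)$. Applying $\sigma$ multiplies this height by $q$. The constant matrix $B_0$ does not change it. The diagonal factor of $B$ multiplies each Pl\"ucker coordinate by some $F^{-j}$ with $0\le j\le wr_w$. Therefore
\[
q\operatorname{ht}(\cE)\le\operatorname{ht}(\cE)+w\delta_Fr_w,
\qquad\text{and so}\qquad\operatorname{ht}(\cE)\le w\delta_Fr_w.
\]

The subspace $\cE$ defines a subbundle of $\mathcal{O}_{\mathcal{C}}^m$. Its dual $\mathcal{Q}$ is globally generated, of rank $r_w$ and degree $\operatorname{ht}(\cE)$. So $\mathcal{Q}$ contains $\mathcal{O}_{\mathcal{C}}^{r_w}$ with a quotient of length $\operatorname{ht}(\cE)$, which gives $h^0(\mathcal{Q})\le r_w+\operatorname{ht}(\cE)$. A constant linear form vanishes on $G$ exactly when it induces the zero section of $\mathcal{Q}$. Thus the dimension in question is at most $h^0(\mathcal{Q})$.
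\end{proof}

\section{The proof of Theorem \ref{thm_growth}}\label{sec_final}

It remains to compare sums over intervals with the tails \eqref{eq_tail}.

\begin{lemma}\label{lem_interval}
We have $\gamma(I_w)\le\gamma(r_w)$.
\end{lemma}

\begin{proof}
We work with formal series of tuples over $\C$, multiplied by concatenation. Put $Y(x)=\emptyset+\sum_{s\ge1}x^s\cdot(s)$ and
\[
\Phi(c,d)=\sum_\fs M_\fs(c,d)\cdot\fs.
\]
For finite $d$ we have $\Phi(c,d)=Y(x_{d-1})\cdots Y(x_c)$. The number $I_w$ is the dimension of the span of the weight $w$ parts of these series.

Let $T_w$ be the dimension of the $\C$-span of the weight $w$ parts of the series $\Phi(d,\infty)$, $d\ge0$. By \eqref{eq_tail}, those with $d\ge d_0$ satisfy every $\Kb$-linear relation among the $G_\fs$ of weight $w$. Proposition \ref{prop_height} gives
\[
T_w\le d_0+(1+w\delta_F)\,r_w.
\]

Let $\Sigma$ be the anti-homomorphism that sends the tuple $(s)$ to the coefficient of $x^s$ in $Y(x)^{-1}$. This is the usual antipode. It is linear, it preserves weights, and it satisfies $\Sigma\Phi(c,d)=\Phi(c,d)^{-1}$ for finite $d$, hence also for $d=\infty$. From $\Phi(c,\infty)=\Phi(d,\infty)\Phi(c,d)$ we get
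\[
\Phi(c,d)=\Sigma\big(\Phi(d,\infty)\big)\,\Phi(c,\infty).
\]
Hence $I_w\le\sum_{i=0}^wT_iT_{w-i}$, and so $\gamma(I_w)\le\gamma(T_w)\le\gamma(r_w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_growth}]
Apply in turn \eqref{eq_DI}, Proposition \ref{prop_field}, Lemma \ref{lem_interval} and Proposition \ref{prop_values}. Since $D_w(\Kb)\ge1$ for all $w$, we obtain
\[
\gamma(D_w(\F_p))\le\gamma(I'_w)\le\gamma(I_w)\le\gamma(r_w)\le\gamma(D_w(\Kb)).
\]
On the other hand, $D_w(\Kb)\le D_w(L)\le D_w(\F_p)$ for every field $\F_p\subset L\subset\Kb$. So all these growth rates are equal. Their common value is at least $\lambda_q$ by Proposition \ref{prop_lower}, and at most $\Lambda(q,n)<2$ by Proposition \ref{prop_upper}.
\end{proof}

\end{document}
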